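# Activity Detection with Order $L^2$ Devices: Exact Optimal Error Probabilities and a Polynomial-Time Scheme That Approaches Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station (BS) with many antennas can detect on the order of $L^2$ active devices from pilots of length $L$. This paper determines how well this can be done when the numbers of devices and of antennas both grow as $L^2$. With Gaussian pilots, the optimal tradeoff between missed detection and false alarm converges to that of a scalar Gaussian channel, whose signal-to-noise ratio (SNR) minimizes an explicit function of one variable. We also prove a state evolution for an approximate message passing (AMP) detector that works on the sample covariance matrix, and we construct pilots with which this detector comes arbitrarily close to the above optimum at every load. Two consequences follow as the number of antennas per device grows. If the large-scale fading is unknown and continuously distributed, the largest number of reliably detectable active devices is $K=L^2$ for Gaussian pilots, with no logarithmic factor, and every smaller load can be handled in polynomial time with the new pilots. If the fading is known, polynomial-time detection is possible for any fixed value of $K/L^2$.

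## I. Introduction

### A. Motivation

In grant-free random access, a BS with $M$ antennas receives $L$ pilot symbols and must decide which $K$ of $N$ devices have transmitted. A system designer needs the smallest achievable error probabilities as a function of these four numbers, together with a detector that achieves them.

Liu and Yu [1] computed the error probabilities of a vector AMP detector when $N$ and $K$ are proportional to $L$. They showed that both probabilities vanish if $M$ is afterwards sent to infinity, whatever the load. The limits of massive MIMO therefore lie outside the proportional regime. They appear when $K$ is comparable to $L^2$, the number of real parameters in the covariance matrix of the received signal. This paper gives the exact performance in that regime.

### B. Prior Work

The analyses in [1], [2] use the state evolution of AMP [3], [4] with $M$ fixed. The quadratic regime was identified in [5], [6], where covariance fitting is shown to succeed for $K=O(L^2/\log^2(eN/K))$ and $K/M\to0$, with unspecified constants. In [7], the large-$M$ error of the relaxed maximum likelihood estimator is described by a quadratic program at fixed $N,K,L$. Its identifiability boundary is computed in [8] under a universality conjecture, and is about $K=L^2/(2\log(N/K))$ for small $K/N$. The deterministic pilots of [9] allow $K<L^2/2$ when $M$ is sufficiently large. These works do not determine the optimal error probabilities when $M$ is proportional to $K$.

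The formula obtained here has the form of the Tanaka and Guo–Verdú formula for randomly spread CDMA [10], [11], which was proved for Gaussian matrices in [12], [13]. Those theorems do not apply to the present problem. Here each sensing vector has $L^2$ coordinates generated by only $L$ random variables, and the noise is a signal-dependent Wishart fluctuation. The closest universality results are [14] for the free energy and [15] for AMP with spectral denoisers. They concern the transposed problem, in which rank-one matrices measure an unknown matrix.

Spatial coupling closes the gap between AMP and optimal estimation in linear models [16]–[19]. It requires control of the variance profile of the sensing matrix. That profile cannot be chosen freely here, and a pilot confined to a short window leaves most covariance entries unused.

### C. Main Contributions

1. We determine the limiting error tradeoff of the best detector for Gaussian pilots, with known or unknown large-scale fading (Theorem 2).
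2. We prove state evolution for covariance-domain AMP, for Gaussian and block-sparse pilots (Theorem 1).
3. We realize spatial coupling on pairs of pilot symbols. With these pilots, AMP approaches the optimum of Theorem 2 (Theorem 3).
4. We obtain the sharp load limit $K=L^2$ for unknown fading, and show that no such limit exists for known fading (Corollary 1).

The proof of Theorem 2 adds one device at a time and solves the resulting Hamilton–Jacobi equation, following ideas of [13], [20]. The proof of Theorem 1 removes one device by a Gaussian change of measure, a technique used for spin glass dynamics in [21]. The pilot design combines the saturation theorem of [18] with a theorem of Wilson [22].

### D. Organization

Section II gives the model. Sections III and IV analyze AMP and the optimal detector. Section V constructs the pilots, Section VI treats the limit of many antennas per device, and Section VII concludes. Proofs are in the Appendix.

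### E. Notation

The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. Hermitian $L\times L$ matrices form a real Euclidean space with $\langle T,T'\rangle=\operatorname{tr}(TT')$. A standard Gaussian vector in this space is called a GUE matrix. For random quantities, $o(\cdot)$, $O(\cdot)$ and $\to$ are meant in probability, and $o_F(L)$ is a matrix of Frobenius norm $o(L)$. Convergence in law is written $\Rightarrow$, and "w.h.p." means with probability tending to one. Constants $c,C$ do not depend on $L$. Logarithms are natural.

## II. System Model

We use the channel of [1], with the pilot energy normalized to one. The BS receives
$$
Y=\sum_{n=1}^N\sqrt{\gamma_n}\,a_nh_n^T+Z\in\mathbb C^{L\times M},\qquad \gamma_n=\alpha_n\beta_n. \tag{1}
$$
The activity indicators $\alpha_n$ are Bernoulli with fixed mean $\epsilon\in(0,1)$. The large-scale fading coefficients $\beta_n$ have a fixed law on $[\beta_{\min},\beta_{\max}]\subset(0,\infty)$. Further, $h_n\sim\mathcal{CN}(0,I_M)$, and $Z$ has $\mathcal{CN}(0,\sigma^2)$ entries, where $\sigma^2>0$ may depend on $L$. All these variables and the pilots $a_n$ are independent.

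The BS knows the pilots and all distributions. With *known fading*, as in [1], it also knows the $\beta_n$. With *unknown fading* it does not. All priors, posteriors and information quantities are conditional on what the BS knows.

Let $p=\sigma^2+\epsilon\,\mathbb E[\beta]N/L$ be the mean received power per symbol and antenna. We study the regime
$$
L\to\infty,\qquad N/L^2\to\omega\in(0,\infty),\qquad p^2/M\to t\in(0,\infty). \tag{2}
$$
Thus $K/L^2\to\omega\epsilon$. If $\sigma^2=O(L)$, then $M$ is of the same order as $K$, and a small $t$ means many antennas per device.

*Gaussian pilots* are $a_n\sim\mathcal{CN}(0,I/L)$. More generally, a *pilot ensemble* divides the symbols into a fixed number $B$ of equal blocks. (Fewer than $B$ symbols need be discarded for this.) Device $n$ independently draws a set $S_n$ of $k$ blocks, from a law under which each block is included with probability $k/B$. Then
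$$
a_n\sim\mathcal{CN}(0,\Theta_{S_n}),\qquad \Theta_S=\frac{B}{kL}\Pi_S,
$$
where $\Pi_S$ projects onto the blocks in $S$. Gaussian pilots are the case $B=k=1$.

Our results are expressed through the scalar channel
$$
z=\gamma+\zeta/\sqrt J,\qquad \gamma=\alpha\beta,\quad \zeta\sim\mathcal N(0,1), \tag{3}
$$
in which $\beta$ is known or unknown as in (1). Denote its mutual information by $\mathcal I(J)$, its minimum mean-squared error by $\operatorname{mmse}(J)$, and its posterior mean by $\eta(z;J)$. The function $\operatorname{mmse}$ is nonincreasing and continuously differentiable, and $\mathcal I'=\operatorname{mmse}/2$ [23]. For $\lambda>0$, let $\mathcal R_\lambda(J)$ be the minimum of $P^{\rm MD}+\lambda P^{\rm FA}$ over all tests of $\alpha$ in (3), where $P^{\rm MD}$ and $P^{\rm FA}$ are the probabilities of missed detection and false alarm.

## III. Activity Detection via Covariance-Domain AMP

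### A. Activity Detection as a Linear Problem

Given $\gamma$ and the pilots, the columns of $Y$ are independent Gaussian vectors with covariance
$$
\Sigma(\gamma)=\sigma^2I+\sum_n\gamma_na_na_n^H .
$$
Let $\bar\gamma$ be the prior mean of $\gamma$, and define
$$
\hat\Sigma=YY^H/M,\qquad D=\hat\Sigma-\Sigma(\bar\gamma),\qquad Q_n=a_na_n^H-\Theta_{S_n},\qquad \mathcal A(x)=\sum_nx_nQ_n .
$$
Lemma 2 in the Appendix shows that
$$
D=\mathcal A(\gamma-\bar\gamma)+\sqrt t\,W+o_F(L) \tag{4}
$$
for an independent GUE matrix $W$. We therefore apply to $D$ the block-weighted AMP recursion of [16], [17].

### B. Algorithm and State Evolution

Start from $m_S^0=\operatorname{mmse}(0)$. For blocks $r,s$ and iteration $i\ge0$, set
$$
\psi^i_{rs}=t+\frac{\omega B^2}{k^2}\,\mathbb E_S\big[1\{r,s\in S\}\,m^i_S\big],\qquad
J^i_S=\frac1{k^2}\sum_{r,s\in S}\frac1{\psi^i_{rs}},\qquad
m_S^{i+1}=\operatorname{mmse}(J_S^i). \tag{5}
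$$
Let $b^0=0$ and $b^i_{rs}=(\psi^i_{rs}-t)/\psi^{i-1}_{rs}$. The detector starts from $\hat\gamma^0=\bar\gamma$ and iterates
$$
\begin{aligned}
R^i&=D-\mathcal A(\hat\gamma^i-\bar\gamma)+b^i\circ R^{i-1},\\
z_n^i&=\hat\gamma_n^i+\langle Q_n,R^i/\psi^i\rangle/J^i_{S_n},\\
\hat\gamma_n^{i+1}&=\eta(z_n^i;J^i_{S_n}).
\end{aligned} \tag{6}
$$
Multiplication by $b^i$ and division by $\psi^i$ act blockwise. With known fading, $\eta$ also uses $\beta_n$. Forming $\hat\Sigma$ costs $O(ML^2)$ operations, and each iteration costs $O(NL^2)$.

**Theorem 1.** *Fix a pilot ensemble and an iteration $i$. In the regime (2), for any device $n$,*
$$
(\alpha_n,\beta_n,S_n,z_n^i)\ \Rightarrow\ \Big(\alpha,\beta,S,\ \alpha\beta+\zeta\big/\sqrt{J_S^i}\Big),
$$
*where $\alpha,\beta,S,\zeta$ are independent. Hence the likelihood ratio test of (3), applied to $z_n^i$, satisfies $P^{\rm MD}+\lambda P^{\rm FA}\to\mathbb E_S\,\mathcal R_\lambda(J^i_S)$.*

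*Proof:* See Appendix B.

For Gaussian pilots, $J^i$ increases to the smallest solution of
$$
\frac1J=t+\omega\operatorname{mmse}(J). \tag{7}
$$
The term $t$ is the sampling noise of a finite array. The other term is the residual interference from the other devices.

## IV. Performance of the Optimal Detector

Equation (7) can have several solutions. They are the stationary points of
$$
U(J)=\omega\,\mathcal I(J)+\tfrac12\big(tJ-1-\log(tJ)\big),\qquad J>0. \tag{8}
$$
Let $J_*$ be the smallest global minimizer of $U$. The function $\min U+\frac12\log t$ is concave in $t$, and its supergradients are the convex combinations of the numbers $J/2$ with $J$ a minimizer. So the minimizer is unique exactly where this function is differentiable, which is for all but countably many $t$.

**Theorem 2.** *Consider Gaussian pilots in the regime (2), with known or unknown fading, and suppose that $U$ has a unique minimizer. Then, for any device and every $\lambda>0$,*
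$$
\min_{\text{all detectors}}\big(P^{\rm MD}+\lambda P^{\rm FA}\big)\ \longrightarrow\ \mathcal R_\lambda(J_*). \tag{9}
$$
*Moreover, the information density between $\gamma$ and $Y$, divided by $L^2$, converges in probability to $U(J_*)$.*

*Proof:* See Appendix C.

The achievable pairs $(P^{\rm MD},P^{\rm FA})$ form a convex set, so (9) determines the whole limiting tradeoff curve. For example, with known fading and $\lambda=1$, a device with gain $\beta$ has
$$
P^{\rm MD},\ P^{\rm FA}\ \longrightarrow\ \Phi\big(-\beta\sqrt{J_*}/2\big), \tag{10}
$$
where $\Phi$ is the standard normal distribution function. Extrapolating the incomplete gamma formulas of [1] to the regime (2) gives (10) with $1/t$ in place of $J_*$. By (7), that extrapolation is strictly better than any detector can achieve.

**Remark 1.** If $N/L\to\infty$, $N=o(L^2)$ and $p^2/M\to t$, then (9) holds with $J_*=1/t$; see the end of Appendix C. The scale $N\asymp L^2$ is thus exactly where the formulas of [1] cease to describe the optimum.

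## V. Approaching the Optimum with Coupled Pilots

With Gaussian pilots, AMP is asymptotically optimal when $J_*$ is the smallest solution of (7). Otherwise it stops at a worse solution. The following ensemble removes this gap.

Choose integers $w$ and $\Lambda$, put $\Gamma=\Lambda+w-1$, and let $k$ be a multiple of $2w$. Let $B\equiv1\pmod{2\Gamma}$ be a prime with primitive root $g$, and index the blocks by $\mathbb F_B$. Give a pair of distinct blocks $r,s$ the *color* $\log_g(r-s)\bmod\Gamma$. This is symmetric in $r,s$, because $-1$ is a $\Gamma$-th power.

Wilson [22, Theorem 3] proved that, for fixed $\Gamma,k$ and all sufficiently large such $B$, every prescribed coloring of the pairs of a $k$-tuple is realized by some tuple in $\mathbb F_B$. We can therefore choose a $k$-set $S_*$ whose pairs are divided equally among the colors $0,\dots,w-1$. Each device draws independent uniform variables $j\in\{1,\dots,\Lambda\}$, $l\in\{1,\dots,(B-1)/\Gamma\}$ and $y\in\mathbb F_B$, and uses
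$$
S=g^{\,j+\Gamma l}S_*+y. \tag{11}
$$
Every block carries the same mean power. Off the diagonal, a device with index $j$ affects only the covariance blocks of colors $j,\dots,j+w-1$. The colors thus form a spatially coupled chain that fills all off-diagonal blocks of the covariance matrix.

**Theorem 3.** *For every $\omega,t>0$ and every $J_0<J_*$, there are an ensemble (11) and an iteration $i$, both independent of $L$, such that $J_S^i\ge J_0$ for all its sets $S$. With these pilots, the detector (6) uses $O((M+N)L^2)$ operations and achieves*
$$
\lim_{L\to\infty}\big(P^{\rm MD}+\lambda P^{\rm FA}\big)\le\mathcal R_\lambda(J_0)\qquad\text{for every }\lambda>0 .
$$

*Proof:* See Appendix D.

The construction preserves the pilot energy. It is an asymptotic result: $B$ is a large constant, and the power on the occupied symbols is raised by the factor $B/k$.

## VI. Asymptotic Performance with Many Antennas per Device

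We now let $t\to0$ after the limit (2). Detection is called *reliable* if both error probabilities then tend to zero.

**Corollary 1.**

*(a) Suppose the fading is unknown and $\beta$ has a bounded density. If $\lim K/L^2<1$, detection is reliable, both for the optimal detector with Gaussian pilots and for AMP with coupled pilots. If $\lim K/L^2>1$, no detector is reliable with Gaussian pilots.*

*(b) Suppose the fading is known. Then both schemes are reliable for every value of $\lim K/L^2$. More precisely, $J_*\ge t^{-1}e^{-1-2\omega H(\epsilon)}$, where $H$ is the binary entropy.*

*Proof:* See Appendix E.

The threshold in (a) does not depend on $N/K$. The logarithmic penalty in [6], [8] is therefore not inherent in activity detection. For $K>L^2$, the active matrices $a_na_n^H$ are linearly dependent, so a covariance fit using only nonnegativity cannot identify $\gamma$ even with infinitely many antennas. Part (b) gives efficient detection in that range too.

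The optimal performance can also change abruptly. With known fading, suppose that $\omega J\operatorname{mmse}(J)>1$ for some $J$, as happens for all large $\omega$. This $J$ solves (7) for no $t$, while $J_*$ runs from $0$ to $\infty$ as $t$ decreases. Hence $J_*$ jumps at a critical number of antennas. The SNR of AMP with Gaussian pilots stays below this $J$ for every $t$, so that detector has an error floor, which the coupled pilots remove.

## VII. Conclusion

With order $L^2$ devices and antennas, optimal activity detection with Gaussian pilots reduces to a scalar channel whose SNR is given by (8). Covariance-domain AMP with coupled pilots approaches this performance in polynomial time. The results assume a fixed activity probability, bounded large-scale fading and independent Rayleigh channels. The best tradeoff over all pilot designs at finite $t$ remains open.

## Appendix

### A. Preliminary Lemmas

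Call a random Hermitian matrix *flat* if $\|T\|_F=O(L)$ and $\|T\|=o(L)$. GUE matrices are flat. With $T_{rs}$ denoting a block of $T$, define
$$
[T,T']_{rs}=\frac{B^2}{L^2}\operatorname{Re}\operatorname{tr}(T_{rs}T'_{sr}),\qquad
C_S(T,T')=\frac1{k^2}\sum_{r,s\in S}[T,T']_{rs}.
$$

**Lemma 1.** *Let $N=O(L^2)$.*

*(a) We have $\|Q_n\|_F\to1$, and $\|(Q_n)_{rs}\|_F^2\to k^{-2}$ for $r,s\in S_n$. W.h.p., $\|\mathcal A(x)\|_F\le C\|x\|_2$ for all $x$.*

*(b) Consider finitely many flat matrices $T$ independent of $(a_n,S_n)$. Given these matrices and $S_n=S$, the variables $\langle Q_n,T\rangle$ are asymptotically centered and jointly Gaussian, with covariance $C_S$.*

*Proof:* Given $T$ and $S$,
$$
\langle Q_n,T\rangle=\sum_j\lambda_j(|g_j|^2-1),
$$
where the $\lambda_j$ are the eigenvalues of $\Theta_S^{1/2}T\Theta_S^{1/2}$ and the $g_j$ are independent $\mathcal{CN}(0,1)$. Here $\sum_j\lambda_j^2=C_S(T,T)$ and $\max_j|\lambda_j|\le C\|T\|/L$. Lindeberg's theorem, applied to linear combinations, gives (b).

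The norm statements in (a) follow from chi-square concentration, uniformly in $n$. The representation above also shows that the vectors $LQ_n\in\mathbb R^{L^2}$ have uniformly subexponential one-dimensional marginals. As in [24], we use [25, Theorem 3.3]. For independent vectors $X_n\in\mathbb R^m$ with such marginals and with $\max_n|\|X_n\|^2/m-1|\to0$, it bounds the restricted isometry constant of order $s$ of the columns $X_n/\sqrt m$ by
$$
C\sqrt{s/m}\,\log\frac{eN}{s\sqrt{s/m}}+\frac12
$$
w.h.p., whenever $s\le\min(N,m)$ and $s\to\infty$. Take $m=L^2$ and $s=\min(N,m)$, and split $x$ into a bounded number of $s$-sparse pieces. ∎

**Lemma 2.** *Write $\Sigma=\Sigma(\gamma)$ and $\hat\Sigma=\Sigma^{1/2}(I+E)\Sigma^{1/2}$. Then $\|E\|=O(\sqrt{L/M})$, and w.h.p.*
$$
\|\Sigma(\gamma)-pI\|\le pL^{-1/4},\qquad \|\Sigma(\gamma)-\Sigma(\bar\gamma)-\mathcal A(\gamma-\bar\gamma)\|_F\le L^{3/4}. \tag{12}
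$$
*On an enlarged probability space there is a GUE matrix $W$, independent of the pilots, activities and large-scale fading, with $\sqrt M E=W+o_F(L)$. In particular, (4) holds.*

*Proof:* The sub-Gaussian sample covariance bound [26, Theorem 4.6.1] gives $\|E\|=O(\sqrt{L/M})$ and $\|\Sigma-pI\|=O(\sqrt{N/L})=O(p/\sqrt L)$. The second matrix in (12) is $\sum_n(\gamma_n-\bar\gamma_n)\Theta_{S_n}$, whose expected squared Frobenius norm is $O(N/L)$. This proves (12).

The matrix $I+E$ is a white Wishart matrix, independent of the pilots, activities and large-scale fading. Since $M/L\to\infty$, the spectral distribution of $\sqrt{M/L}\,E$ tends to the semicircle law [27], [28]. So does that of a GUE matrix divided by $\sqrt L$. Both have expected second moment one, so both converge in the quadratic Wasserstein distance. Both ensembles are also unitarily invariant. Giving $W$ the eigenvectors of $E$ and independent GUE eigenvalues, in the same order, yields the coupling. ∎

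The last lemma evaluates posterior averages of likelihood ratios.

**Lemma 3.** *Let $Q=aa^H-I/L$ for a Gaussian pilot $a$. Let $(c_j,T_j,\ell_j)_{j\ge1}$ be i.i.d. conditionally on a $\sigma$-field $\mathcal H$ containing $Q$. Assume that $Q$, the sequence $(c_j)$ and the sequence $(T_j)$ are independent, and that $(c_j)$ is bounded with a law not depending on $L$. Assume also that $T_1$ is flat, that $\mathbb E\ell_1=1$, and that*
$$
\frac{\|T_1\|_F^2}{L^2}\to\frac1t,\qquad \frac{\langle T_1,T_2\rangle}{L^2}\to J,\qquad
\log\ell_j=c_j\langle Q,T_j\rangle-\frac{c_j^2}{2t}+o(1).
$$
*Then $\mathbb E[\ell_1\mid\mathcal H]\Rightarrow\mathbb E_c\exp(c\sqrt J\zeta-c^2J/2)$, where $\mathbb E_c$ averages over the conditional law of $c_1$.*

*Proof:* Gram matrices are positive semidefinite, so $0\le J\le1/t$. By Lemma 1(b), any finite number of the $\ell_j$ converge jointly to
$$
\exp\Big(c_j\sqrt J\,\zeta+c_j\sqrt{1/t-J}\,\zeta_j-\frac{c_j^2}{2t}\Big),
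$$
with independent standard normal $\zeta,\zeta_j$. This limit has mean one, so $\ell_1$ is uniformly integrable. Consequently $q^{-1}\sum_{j\le q}\ell_j$ approximates $\mathbb E[\ell_1\mid\mathcal H]$ in mean as $q\to\infty$, uniformly in $L$. Let $L\to\infty$ and then $q\to\infty$. ∎

### B. Proof of Theorem 1

*Step 1: A perturbed recursion.* Put $e_n^i=\gamma_n-\hat\gamma_n^i$, which is bounded, and $X^i=\mathcal A(e^i)$. Fix $\delta\in(0,1)$ and independent GUE matrices $W^0,W^1,\dots$. Replace the first line of (6) by
$$
R^i=\sqrt t\,W+\delta W^i+X^i+b^i\circ R^{i-1}, \tag{13}
$$
and compute $\psi^i,J^i_S,b^i$ with $t+\delta^2$ in place of $t$.

For bounded $J$ we have $|\partial_z\eta|\le C$ and $|\partial_J\eta|\le C(1+|z|)$. By (4), Lemma 1(a) and induction, the original and perturbed vectors $z^i$ differ in Euclidean norm by at most $(C_i\delta+o(1))\sqrt N$. The devices are exchangeable. It therefore suffices to prove the theorem for (13) and let $\delta\to0$.

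Let $\mathcal G$ be the event that $\mathcal A$ has norm at most $C$ and that the finitely many GUE matrices involved have norm at most $C\sqrt L$. It holds w.h.p., and on it $\|R^i\|_F\le C_iL$. We prove by induction, for every sequence with $N/L^2\to\omega$, that
$$
R^i\text{ is flat},\qquad [R^i,W]_{rs}\to\sqrt t,\qquad [R^i,W^l]_{rs}\to\delta\,1\{l=i\},\qquad [R^i,R^i]_{rs}\to\psi^i_{rs}. \tag{14}
$$
For $l>i$ the third statement follows from independence. Assume (14) for all iterations before $i$.

*Step 2: Removing one device.* Consider device 1 and omit its index. For $l\le i$, put
$$
\tilde W^l=W^l+e^lQ/\delta .
$$
By (13), $R^0,\dots,R^i$ are functions of $W$, the $\tilde W^l$ and the other devices only. The error $e^l$ is determined by device 1 and $R^0,\dots,R^{l-1}$.

Let $P_0$ be the law under which the $\tilde W^l$ are GUE matrices independent of each other, of $W$ and of all devices. Under $P_0$, the residuals are those of a system with $N-1$ devices and are independent of device 1. Multiplying successive Gaussian conditional densities shows that the true law has density
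$$
\mathcal L=\exp\sum_{l\le i}\Big(\frac{e^lw^l}{\delta}-\frac{(e^l)^2\|Q\|_F^2}{2\delta^2}\Big),\qquad w^l=\langle Q,\tilde W^l\rangle, \tag{15}
$$
with respect to $P_0$.

Let $\vartheta$ list all brackets $[\cdot,\cdot]_{rs}$ among $W,W^0,\dots,W^i,R^0,\dots,R^i$. It is bounded on $\mathcal G$, and it changes by $o(1)$ when $\tilde W^l$ replaces $W^l$. Pass to a subsequence along which it converges in law under $P_0$.

Let $T$ range over blockwise linear combinations of $W$, the $\tilde W^l$, and the residuals already known to be flat. By Lemma 1(b), under $P_0$ the variables $\langle Q,T\rangle$ have a Gaussian limit given $(\vartheta,S)$. In this limit the $w^l$ are independent standard normal variables, and
$$
\langle Q,T\rangle=\sum_lC_S(T,W^l)\,w^l+\xi_T,
$$
with $\xi$ independent of $w$. For $j<i$, (14) gives $C_S(R^j/\psi^j,W^l)=\delta J_S^j1\{l=j\}$.

Hence, in the limit, $e^l$ depends on $w$ only through $w^0,\dots,w^{l-1}$. The limit of (15) thus has mean one given $(\vartheta,S,\alpha,\beta,\xi)$. Under the law it defines, the variables $w^l-e^l/\delta$ are independent standard normal and independent of these data. Le Cam's third lemma [29, Theorem 6.6] now gives, jointly under the true law,
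$$
\langle Q,T\rangle\ \Rightarrow\ G(T)+\delta^{-1}\sum_{l\le i}e^l\,C_S(T,W^l). \tag{16}
$$
Given $(\vartheta,S)$, the process $G$ is centered Gaussian with covariance $C_S$ and independent of $(\alpha,\beta)$. Also, $(S,\alpha,\beta)$ is independent of $\vartheta$.

For $T=R^j/\psi^j$ with $j<i$, the shift in (16) is $e^jJ_S^j$ and the variance is $J_S^j$. Thus
$$
z^j\Rightarrow\gamma+G(R^j/\psi^j)/J_S^j,
$$
which is the assertion of the theorem at iteration $j$. Since $\mathbb E\,\partial_z\eta=J\operatorname{mmse}(J)$, Gaussian integration by parts gives, in the limit and for $i\ge1$,
$$
\mathbb E[e^iG(T)\mid\vartheta,S]=-m_S^i\,C_S(R^{i-1}/\psi^{i-1},T). \tag{17}
$$
For $i=0$ the left side is zero. It remains to prove (14) at iteration $i$.

*Step 3: Correlations with the noise.* Suppose that $T$ is symmetric in the devices and that $\|T\|_F\le CL$ on $\mathcal G$. For bounded continuous $\chi$, exchangeability gives
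$$
\mathbb E\big[1_{\mathcal G}\,\chi(\vartheta)\langle X^i,T\rangle\big]=N\,\mathbb E\big[1_{\mathcal G}\,\chi(\vartheta)\,e^i\langle Q,T\rangle\big]. \tag{18}
$$
On $\mathcal G$ we have $\sum_n\langle Q_n,T\rangle^2\le CL^2$. So the integrand on the right has a bounded second moment, and we may pass to the limit.

Take for $T$ the part of $W$ or $W^l$ lying in the blocks $(r,s)$ and $(s,r)$. For $W$, the shift in (16) vanishes. For $W^l=\tilde W^l-e^lQ/\delta$, it is cancelled by the second term, by Lemma 1(a). Equations (5), (17) and (18) then give
$$
[X^i,V]_{rs}+b^i_{rs}[R^{i-1},V]_{rs}\to0,\qquad V\in\{W,W^0,\dots,W^i\}. \tag{19}
$$
The convergence is in probability, because the left side is a linear function of $\vartheta$ and we may choose $\chi$ equal to it on $\mathcal G$. Substituting (19) in (13) proves the second and third statements of (14).

*Step 4: Flatness.* Let $v$ be a unit eigenvector of $R^i$ for an eigenvalue of largest modulus. Choose the sign in $T=\pm Lvv^H$ so that $\langle R^i,T\rangle=L\|R^i\|$.

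Under $P_0$, write $a=\Theta_S^{1/2}g$ with $g$ standard Gaussian. Then $\langle Q,T\rangle=\kappa(|g_1|^2-1)$, where $\kappa$ is a bounded function of $(T,S)$ and $g_1$ is the coordinate of $g$ along $\Theta_S^{1/2}v$. Setting $g_1=0$ changes $\langle Q,T'\rangle$ by $O(\|T'\|/L)=o(1)$ for each flat $T'$ in Step 2.

Thus $g_1$ is asymptotically independent of $(\kappa,e^i,\mathcal L)$. Under the true law it is therefore still asymptotically $\mathcal{CN}(0,1)$ and independent of $(\kappa,e^i)$. Equation (18) with $\chi=1$ gives $\mathbb E[1_{\mathcal G}\langle X^i,T\rangle]=o(L^2)$. The other terms of (13) are flat, so $\mathbb E[1_{\mathcal G}\|R^i\|]=o(L)$.

*Step 5: Variance.* Step 2 now applies to $R^i$ as well. For $T$ equal to the part of $R^i$ in the blocks $(r,s)$ and $(s,r)$, Step 3 shows that only $l=i$ contributes to the shift in (16). Since $\mathbb E[(e^i)^2\mid\vartheta,S]=m^i_S$ in the limit, the argument for (19) gives
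$$
[X^i,R^i]_{rs}+b^i_{rs}[R^{i-1},R^i]_{rs}\to\psi^i_{rs}-t-\delta^2 .
$$
Adding $[\sqrt tW+\delta W^i,R^i]_{rs}\to t+\delta^2$ completes the induction. ∎

### C. Proof of Theorem 2

A *replica* is a sample from the posterior of $\gamma$. By Bayes' rule, the data, the true vector and one replica have the same joint law as the data and two conditionally independent replicas.

Steps 1–3 concern the linear model
$$
D_n=\sum_{m\le n}(\gamma_m-\bar\gamma_m)Q_m+\sqrt t\,W,\qquad n\le(\omega+1)L^2,
$$
in which $t$ is allowed to vary. Let $I_n(t)$ be its mutual information. To a replica $\gamma'$ we associate $T=(D_n-\mathcal A(\gamma'-\bar\gamma))/t$, which has the law of $W/\sqrt t$.

*Step 1: Adding one device.* Let $\imath$ be the information density between $\gamma_{n+1}$ and $D_{n+1}$. The chain rule gives $I_{n+1}-I_n=\mathbb E\,\imath$. Dividing Gaussian densities shows that $e^{-\imath}$ is the average of
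$$
\ell=\exp\Big(c\langle Q_{n+1},T\rangle-\frac{c^2\|Q_{n+1}\|_F^2}{2t}\Big) \tag{20}
$$
over a replica of the $n$-device system and over $c=\gamma'_{n+1}-\gamma_{n+1}$, with $\gamma'_{n+1}$ drawn from the prior. Jensen's inequality bounds $\imath$ above by the average of $-\log\ell$. The identity $\mathbb Ee^{-\imath}=1$ bounds its lower tail. Hence, locally uniformly in $t$,
$$
\mathbb E\,\imath^2\le C. \tag{21}
$$

Set $h_L(x,t)=L^{-2}I_{\lfloor xL^2\rfloor}(t)+\frac12\log t$. Up to a constant, this is the normalized differential entropy of the output. It is nondecreasing and concave in $t$, by de Bruijn's identity and because added noise decreases Fisher information. Together with (21), this shows that every subsequence has a further subsequence along which $h_L$ converges locally uniformly. Fix such a limit $h$. It is locally Lipschitz and concave in $t$, and $h(0,t)=\frac12\log t$.

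*Step 2: Overlap of replicas.* Let $n/L^2\to x$, and suppose that $J=2\partial_th(x,t)$ exists. Put $u=t^{-1/2}$ and $\Delta=\mathcal A(\gamma'-\gamma)$, and define
$$
H_u(\gamma')=u\langle W,\Delta\rangle-\tfrac12u^2\|\Delta\|_F^2,\qquad F(u)=\log\int e^{H_u(\gamma')}\,dP(\gamma'),
$$
where $P$ is the prior. The posterior is $d\mu=e^{H_u-F(u)}dP$, and $-F(u)$ is the information density between $\gamma$ and $D_n$.

By the chain rule, deleting one device changes $F$ by a variable satisfying (21). Also $\mathbb E\|\nabla_WF\|_F^2\le u^2\mathbb E\|\Delta\|_F^2\le Cn$, where $\gamma'$ is a replica. The Efron–Stein and Gaussian Poincaré inequalities give $\operatorname{Var}F\le Cn$. Therefore, for each $u>0$,
$$
F(u)/L^2\to\varphi(u):=-h(x,u^{-2})-\log u .
$$
At $u=t^{-1/2}$ we have $u\varphi'(u)=tJ-1$.

Let $W'=W-u\Delta$ and $V=\langle W',\Delta\rangle$. Then $H_{u+\delta}-H_u=\delta V-\delta^2\|\Delta\|_F^2/2$. W.h.p., $\|\Delta\|_F\le CL$ for all $\gamma'$, and so
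$$
\int e^{\delta V}d\mu\le\exp\big(F(u+\delta)-F(u)+C\delta^2L^2\big).
$$
Apply Markov's inequality with a small fixed $\delta$ of each sign. For every $\rho>0$ there is $c>0$ such that, w.h.p.,
$$
\mu\big(|uV/L^2-(tJ-1)|>\rho\big)\le e^{-cL^2}. \tag{22}
$$
For a replica, $W'$ is a GUE matrix. Since
$$
\langle W,W'\rangle=\|W'\|_F^2+uV, \tag{23}
$$
two replicas satisfy $\langle T_1,T_2\rangle/L^2\to J$.

Lemma 3, applied to (20), shows that $\imath$ converges in law to the information density of the channel (3). By (21), $I_{n+1}-I_n\to\mathcal I(J)$. For almost every $t$ this applies at almost every $x$. Summing the increments and using dominated convergence gives
$$
\partial_xh=\mathcal I(2\partial_th)\quad\text{almost everywhere}. \tag{24}
$$

*Step 3: Solving (24).* Write $J(x,t)=2\partial_th$. Concavity of $\mathcal I$ gives, for all $J_1,J_2\ge0$,
$$
\mathcal I(J_1)-\tfrac12\operatorname{mmse}(J_2)J_1\le\mathcal I(J_2)-\tfrac12\operatorname{mmse}(J_2)J_2. \tag{25}
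$$
Let $m_*=\operatorname{mmse}(J_*)$. By (24) and (25), $\partial_xh-m_*\partial_th\le\mathcal I(J_*)-m_*J_*/2$ almost everywhere. This can be integrated along almost every line of slope $-m_*$, and by continuity along every such line. Since $t+\omega m_*=1/J_*$,
$$
h(\omega,t)\le\tfrac12\log(t+\omega m_*)+\omega\big(\mathcal I(J_*)-\tfrac12m_*J_*\big)=U(J_*)+\tfrac12\log t .
$$

For the reverse inequality, let $h^\kappa$ and $J^\kappa$ be the convolutions of $h$ and $J$ in $t$ with a smooth probability kernel of width $\kappa$. Then $\partial_xh^\kappa=\mathcal I(J^\kappa)+r^\kappa$, where the integral of $|r^\kappa|$ over compact sets tends to zero with $\kappa$. For $\tau$ in a short interval around $t$, solve
$$
\theta'(x)=-\operatorname{mmse}\big(J^\kappa(x,\theta(x))\big),\qquad\theta(\omega)=\tau .
$$
The right side is nonincreasing in $\theta$, so $\partial\theta(x)/\partial\tau\ge1$ for $x\le\omega$. Consequently $\int_0^\omega|r^\kappa(x,\theta(x))|\,dx$ tends to zero on average over $\tau$.

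Integrate $h^\kappa$ along this curve, and use (25) with $J_2=J^\kappa$ and $J_1=1/\theta(0)$. Up to an error that vanishes on average,
$$
h^\kappa(\omega,\tau)\ge\tfrac12\log\theta(0)+\omega\,\mathcal I(J_1)-\tfrac12(\theta(0)-\tau)J_1
=\omega\,\mathcal I(J_1)+\tfrac12(\tau J_1-1-\log J_1).
$$
Bound the last expression below by its minimum over $J_1$. Then average over $\tau$, let $\kappa\to0$, and shrink the interval. We obtain
$$
h(\omega,t)=\min U+\tfrac12\log t .
$$
This identifies the limit along the full sequence. If the minimizer is unique, the limit is differentiable at $t$, and (22) holds with $J=J_*$ whenever $n/L^2\to\omega$.

*Step 4: Return to the channel (1).* Couple the two models by Lemma 2. Let $\mathcal T$ be the set of $\gamma'$ in the support of the prior that satisfy (12). The true vector lies in $\mathcal T$ w.h.p. Hence both posteriors give $\mathcal T$ mass $1-o(1)$.

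For $\gamma'\in\mathcal T$, put $\Omega=\Sigma^{-1/2}(\Sigma(\gamma')-\Sigma)\Sigma^{-1/2}$. Uniformly on $\mathcal T$, we have $\|\Omega\|=o(1)$ and $\sqrt M\,\Omega=u\Delta+o_F(L)$. The log-likelihood ratio of $\gamma'$ to $\gamma$ in (1) is therefore
$$
\begin{aligned}
&-M\Big[\log\det(I+\Omega)+\operatorname{tr}\big(((I+\Omega)^{-1}-I)(I+E)\big)\Big]\\
&\qquad=M\langle E,\Omega\rangle-\tfrac M2\|\Omega\|_F^2+O\big(M(\|\Omega\|+\|E\|)\|\Omega\|_F^2\big)\\
&\qquad=H_u(\gamma')+o(L^2).
\end{aligned}
$$
The two information densities thus differ by $o(L^2)$, which proves the last assertion of the theorem.

On $\mathcal T$ the two posteriors differ by a factor $e^{o(L^2)}$. Because (22) is exponentially small, $uV/L^2\to tJ_*-1$ also holds for a replica of the channel (1). For such a replica, $\hat\Sigma-\Sigma(\gamma')=\sqrt t\,W'+o_F(L)$. This matrix has the law of $\hat\Sigma-\Sigma$, so $\|W'\|_F^2/L^2\to1$. By (23), two replicas with covariances $\Sigma_1,\Sigma_2$ satisfy
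$$
\langle\hat\Sigma-\Sigma_1,\hat\Sigma-\Sigma_2\rangle/L^2\to t^2J_* . \tag{26}
$$

*Step 5: The likelihood ratio of one device.* Suppose that device $N$, with pilot $a$, is inactive. Then $Y$ is the output of the other $N-1$ devices and is independent of $a$. The likelihood ratio $\Lambda_N$ for the activity of device $N$ is the average of $\ell$ over a replica of that system, with covariance $\Sigma'$, and over the prior of $\beta=\beta_N$. Here the rank-one inverse and determinant formulas give
$$
\log\ell=\frac{\beta\,a^HTa}{1+\beta q}-M\Big[\log(1+\beta q)-\frac{\beta q}{1+\beta q}\Big], \tag{27}
$$
where
$$
q=a^H\Sigma'^{-1}a,\qquad T=M\Sigma'^{-1}(\hat\Sigma-\Sigma')\Sigma'^{-1}.
$$
A replica has the law of the true vector, so $\mathbb E\ell=1$ and Lemma 2 applies to it. It gives $pq\to1$, $\|T\|=O(\sqrt L)$ and $T=(\hat\Sigma-\Sigma')/t+o_F(L)$. Given $\Sigma'$, the variable $\operatorname{tr}T/L$ is centered with variance $M\operatorname{tr}(\Sigma'^{-2})/L^2=O(1/L)$. Hence
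$$
\log\ell=\beta\langle Q_N,T\rangle-\frac{\beta^2}{2t}+o(1).
$$
By (26) and Lemma 3,
$$
\Lambda_N\Rightarrow\mathbb E_\beta\exp\big(\beta\sqrt{J_*}\,\zeta-\beta^2J_*/2\big).
$$
This is the likelihood ratio of (3) under $\alpha=0$. With known fading the average over $\beta$ is absent, and the statement holds for each value of $\beta_N$. By the Neyman–Pearson lemma, the left side of (9) equals $\mathbb E[\min(\Lambda_N,\lambda)\mid\alpha_N=0]$. This proves (9). ∎

*Proof of Remark 1:* We still have $\|\Sigma-pI\|=o(p)$ and $M\to\infty$. Reveal the other $\gamma_n$ to the detector. When $\alpha_N=0$, the term $a^HTa$ in (27) is then $q$ times a centered sum of $M$ unit exponentials, and it converges to $\mathcal N(0,1/t)$. So no detector beats $\mathcal R_\lambda(1/t)$. Conversely, $\sum_{n<N}(\gamma_n-\bar\gamma_n)|a^Ha_n|^2$ has variance $O(N/L^2)\to0$. Thus $\bar\gamma_N+a^HDa\Rightarrow\gamma_N+\sqrt t\,\zeta$, and this statistic attains the bound. ∎

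### D. Proof of Theorem 3

Write $j\sim c$ if $1\le j\le\Lambda$ and $j\le c\le j+w-1$. We use the following result [18, Theorem 1].

*Let $f_1:[0,x_{\max}]\to[0,y_{\max}]$ be strictly increasing, $C^2$ and onto. Let $f_2:[0,y_{\max}]\to[0,x_{\max}]$ be nondecreasing and $C^1$. Let $x_*$ be the largest minimizer of*
$$
xf_1(x)-\int_0^xf_1-\int_0^{f_1(x)}f_2 . \tag{28}
$$
*For every $\rho>0$ there is $w$ such that, for all $\Lambda$, the recursion*
$$
x_c^{i+1}=\frac1w\sum_{j\sim c}f_2\Big(\frac1w\sum_{c':\,j\sim c'}f_1(x^i_{c'})\Big),\qquad x_c^0=x_{\max}, \tag{29}
$$
*converges to a limit whose coordinates are all at most $x_*+\rho$.*

Choose $\kappa>1$ so close to one that, for $t'=\kappa t$ and $\omega'=\kappa^2\omega$, all minimizers of (8) exceed $J_0$. This is possible because limits of minimizers are minimizers. Take
$$
f_1(x)=\frac1{t'}-\frac1{t'+x},\qquad f_2(y)=\omega'\operatorname{mmse}(1/t'-y),\qquad x_{\max}=\omega'\operatorname{mmse}(0).
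$$
Up to a constant, (28) is twice (8) with parameters $(\omega',t')$, evaluated at $J=1/(t'+x)$. We can therefore fix $w$ such that, for every $\Lambda$, we have $1/(t'+x_c^i)\ge J_0$ for all $c$ once $i$ is large. Next choose $\Lambda$ with $\Gamma/\Lambda\le\kappa$, then $k$ with $k/(k-1)\le\kappa$, and finally $B$.

The maps $r\mapsto g^{\Gamma l}r+y$ act transitively on the $B(B-1)/\Gamma$ ordered pairs of each color. Hence, in (5), $J_S^i$ and $m_S^i$ depend only on the index $j$ of $S$. For a pair $r\ne s$ of color $c\in\{1,\dots,\Gamma\}$,
$$
\Pr(r,s\in S\mid j)=\frac{k(k-1)}{w}\cdot\frac{\Gamma}{B(B-1)}\,1\{j\sim c\}.
$$
Put $\tilde x_c^i=(\omega'/w)\sum_{j\sim c}m_j^i$. Since $k\le B$, (5) gives $\kappa\psi^i_{rs}\le t'+\tilde x^i_c$. Dropping the diagonal terms from $J_j^i$ yields
$$
J_j^i\ge\frac1w\sum_{c:\,j\sim c}\frac1{t'+\tilde x_c^i}.
$$
By monotonicity and induction, $\tilde x_c^i\le x_c^i$ for the recursion (29). Thus $J_j^i\ge J_0$ for all $j$ once $i$ is large. Theorem 1 and the monotonicity of $\mathcal R_\lambda$ complete the proof. ∎

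### E. Proof of Corollary 1

The inequality $U(J_*)\le U(1/t)$ gives
$$
J_*\ge t^{-1}\exp\big(-1-2\omega\,\mathcal I(1/t)\big). \tag{30}
$$
With known fading, $\mathcal I\le H(\epsilon)$, which gives the bound in (b).

With unknown fading, $\mathcal I(J)=I(\alpha;z)+\epsilon\,I(\beta;\beta+\zeta/\sqrt J)$. Since $\beta$ has bounded support and bounded density, $\mathcal I(J)=\frac\epsilon2\log J+O(1)$ for $J\ge1$. If $\omega\epsilon<1$, (30) gives $J_*\ge c\,t^{-(1-\omega\epsilon)}\to\infty$. If $\omega\epsilon>1$, then for $t\le1\le J$,
$$
U(J)-U(1)\ge\tfrac12(\omega\epsilon-1)\log J-C,
$$
so $J_*$ stays bounded as $t\to0$.

In the channel (3), both error probabilities can be made to vanish exactly when $J\to\infty$. The conclusions now follow from Theorems 2 and 3. The countably many exceptional values of $t$ are covered because the optimal risk is nonincreasing in $M$. ∎
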